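# A short proof that partial Markov categories are preorder-enriched

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Román, Sobociński and Széles proved that the conditional inequality makes every partial Markov category a preorder-enriched symmetric monoidal category. We derive their theorem from a one-line lemma: replacing an effect by a discard moves a morphism up in the order. Transitivity, monotonicity of composition and monotonicity of the tensor are all instances of this lemma. The proof forms no Bayesian inverses and never rearranges copy maps. The lemma is also necessary for the theorem, so it characterises the copy-discard categories in which the theorem holds.

## 1. The theorem

We write composition from left to right, as $f;g$, and write $\sigma$ for the symmetry. As in [1], we treat monoidal categories as strict. An *effect* is a morphism into the unit $I$.

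A *copy-discard category* is a symmetric monoidal category in which every object $X$ has a commutative comonoid structure $\delta_X\colon X\to X\otimes X$, $\varepsilon_X\colon X\to I$, such that $\delta_I=\varepsilon_I=1_I$ and

$$\varepsilon_{X\otimes Y}=\varepsilon_X\otimes\varepsilon_Y,\qquad \delta_{X\otimes Y}=(\delta_X\otimes\delta_Y);(1_X\otimes\sigma_{X,Y}\otimes 1_Y).$$

For $g\colon X\to Y$ and $c\colon Y\otimes X\to E$, put

$$\hat g=\delta_X;\big((g;\delta_Y)\otimes 1_X\big)\colon X\to Y\otimes Y\otimes X,\qquad g\triangleleft c=\hat g;(1_Y\otimes c).$$

Thus $g\triangleleft c$ runs $g$ and passes a copy of its output and input to $c$.

A *partial Markov category* [1, 2] is a copy-discard category with *conditionals*: for every $d\colon X\to Y\otimes E$ there is a morphism $c\colon Y\otimes X\to E$ with

$$d=\big(d;(1_Y\otimes\varepsilon_E)\big)\triangleleft c. \tag{C}$$

In [1], $c$ must also be *quasi-total*, meaning $c=\delta;(c\otimes(c;\varepsilon))$. Our proof does not need this.

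For $f,g\colon X\to Y$, the *conditional inequality* is defined by

$$f\sqsubseteq g\iff f=g\triangleleft r\ \text{ for some effect } r\colon Y\otimes X\to I.$$

**Theorem 1** ([1, Proposition 3.2 and Theorem 3.3]). *Every partial Markov category is a preorder-enriched symmetric monoidal category under $\sqsubseteq$. That is, $\sqsubseteq$ is reflexive and transitive, and if $g'\sqsubseteq g$ and $h'\sqsubseteq h$, then $g'\otimes h'\sqsubseteq g\otimes h$ and, whenever the composites are defined, $g';h'\sqsubseteq g;h$.*

## 2. Previous work and what is new

The only earlier proof I know is the original one [1]. The order is also used by Bonchi, Di Lavore and Román [3]. Comfort and de Felice quote the theorem from [1] in their 2026 work on stateful processes [4, Proposition 2.11].

The proof in [1] treats each property separately. For each, it constructs a witnessing effect and verifies it by a string-diagram calculation.

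| Property | Argument in [1] |
|---|---|
| Transitivity | associativity of $\triangleleft$ |
| Precomposition | a witness built from a Bayesian inverse |
| Postcomposition | a second witness, built from a different Bayesian inverse |
| Tensoring with a fixed morphism | a third witness, using the formula for $\delta_{X\otimes Y}$; the other side is analogous |

Monotonicity in both arguments then follows by transitivity.

The proof in Section 3 is simpler in three respects.

1. **One argument replaces these four.** Apart from the discard, which witnesses reflexivity, only one witness is written down. Its verification is immediate from (C).
2. **It needs no auxiliary theory.** Neither Bayesian inverses nor associativity of $\triangleleft$ appear. All rewriting in the main step is valid in any symmetric monoidal category.
3. **It uses fewer axioms.** Beyond the symmetric monoidal structure, it uses only (C), the right counit law and $\varepsilon_{X\otimes Y}=\varepsilon_X\otimes\varepsilon_Y$. It does not use coassociativity, cocommutativity or the formula for $\delta_{X\otimes Y}$.

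Section 4 answers two questions from the conclusion of [1]. It is not needed for Theorem 1.

The underlying viewpoint is that of *dilations*: one regards $d\colon X\to Y\otimes E$ as a process with a hidden environment $E$. Fritz et al. [5] study dilations in Markov categories, including their relation to conditionals. Comparing processes by applying an effect to an otherwise discarded environment is the idea behind the purification preorder of categorical quantum mechanics; see [6] and [7, §3.1]. What is new here is the reduction of all of Theorem 1, including transitivity, to this one comparison.

## 3. The proof

**Lemma 2.** *In a partial Markov category, for every $d\colon X\to Y\otimes E$ and every effect $p\colon E\to I$,*

$$d;(1_Y\otimes p)\ \sqsubseteq\ d;(1_Y\otimes\varepsilon_E). \tag{E}$$

*Proof.* Postcomposing (C) with $1_Y\otimes p$ gives $d;(1_Y\otimes p)=\big(d;(1_Y\otimes\varepsilon_E)\big)\triangleleft(c;p)$. ∎

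*Proof of Theorem 1.* The counit law gives $g\triangleleft\varepsilon=\delta_X;(g\otimes\varepsilon_X)=g$, so $\sqsubseteq$ is reflexive. By the definition of $\sqsubseteq$, transitivity and the two monotonicity statements say that

$$(g\triangleleft r)\triangleleft s\sqsubseteq g,\qquad (g\triangleleft r);(h\triangleleft s)\sqsubseteq g;h,\qquad (g\triangleleft r)\otimes(h\triangleleft s)\sqsubseteq g\otimes h$$

for all $g\colon X\to Y$, $h\colon W\to Z$ and effects $r\colon R\to I$, $s\colon S\to I$ of the appropriate types. Write $F(r,s)$ for any one of the left-hand sides. Since $-\triangleleft\varepsilon$ is the identity, the corresponding right-hand side is $F(\varepsilon_R,\varepsilon_S)$.

An effect has no output, so it can be postponed to the end. Explicitly, by the interchange law and naturality of the symmetry, in the form $r\otimes 1_A=\sigma_{R,A};(1_A\otimes r)$,

$$\begin{aligned}
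(g\triangleleft r)\triangleleft s&=\big[\,\delta_X;(\hat g\otimes 1_X);(\delta_Y\otimes\sigma_{R,X})\,\big];(1_Y\otimes s\otimes r),\\
(g\triangleleft r);(h\triangleleft s)&=\big[\,\hat g;(\hat h\otimes 1_R)\,\big];(1_Z\otimes s\otimes r),\\
(g\triangleleft r)\otimes(h\triangleleft s)&=\big[\,(\hat g\otimes\hat h);(1_Y\otimes\sigma_{R,Z\otimes S})\,\big];(1_{Y\otimes Z}\otimes s\otimes r).
\end{aligned}$$

In each line, the bracketed morphism $d$ does not depend on $r$ or $s$. Lemma 2 therefore gives

$$F(r,s)=d;(1\otimes s\otimes r)\ \sqsubseteq\ d;(1\otimes\varepsilon_S\otimes\varepsilon_R)=F(\varepsilon_R,\varepsilon_S).\qquad∎$$

In string diagrams, $d$ is obtained by deleting the boxes $r$ and $s$ and extending their input wires to the output. In probabilistic terms, the witness $c;p$ in Lemma 2 is the conditional expectation of $p$ given the visible input and output.

## 4. Two questions from [1]

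### When is the conditional inequality an enrichment?

The authors of [1] ask for necessary conditions for $\sqsubseteq$ to be an enrichment. Condition (E) is both necessary and sufficient.

**Theorem 3.** *For any copy-discard category, the following are equivalent.*

1. *The relation $\sqsubseteq$ makes it a preorder-enriched symmetric monoidal category.*
2. *Precomposition preserves $\sqsubseteq$.*
3. *Postcomposition preserves $\sqsubseteq$.*
4. *Inequality (E) holds for all $d$ and $p$.*

*Proof.* The proof of Theorem 1 uses conditionals only through (E), so (4) implies (1). Clearly (1) implies (2) and (3).

For the remaining implications, fix $d\colon X\to Y\otimes E$ and $p\colon E\to I$. Put $\pi=1_Y\otimes\varepsilon_E$ and $q=\varepsilon_Y\otimes p$. The formula for $\delta_{Y\otimes E}$ and the counit laws give

$$\delta_{Y\otimes E};(\pi\otimes q)=1_Y\otimes p. \tag{$*$}$$

Assume (2). By the counit law and $(*)$, we have $\pi\triangleleft(\varepsilon_Y\otimes q)=1_Y\otimes p$. Hence $1_Y\otimes p\sqsubseteq\pi$, and precomposing with $d$ gives (E).

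Assume (3). By the counit law,

$$d;\delta_{Y\otimes E};(1_{Y\otimes E}\otimes q)=d\triangleleft(q\otimes\varepsilon_X)\sqsubseteq d.$$

Postcomposing with $\pi$ and using $(*)$ gives (E). ∎

*Condition (E) can fail.* Take finite sets and $\mathbb N$-valued matrices, with the usual copy and discard. Let $X=Y=I$, $E=\{0,1\}$, $d=(1,1)$ and $p=(1,0)^{\mathsf T}$. Then (E) asks for $r\in\mathbb N$ with $1=2r$.

*Condition (E) is strictly weaker than having conditionals.* Take finite sets and real matrices whose rows sum to $1$, with negative entries allowed, as in [8]. Every effect is a discard, so (E) holds. Now consider the state on $\{0,1\}\otimes\{0,1\}$ given by

$$d(0,0)=1,\quad d(0,1)=-1,\quad d(1,0)=1,\quad d(1,1)=0.$$

Its first marginal vanishes at $0$, so (C) would force $d(0,0)=0$. Hence $d$ has no conditional.

### Is antisymmetry determined by the scalars?

It is also asked in [1] whether $\sqsubseteq$ must be antisymmetric when $1_I$ is the only invertible scalar. The answer is no.

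**Proposition 4.** *There is a partial Markov category whose only scalar is $1_I$ and in which $\sqsubseteq$ is not antisymmetric.*

*Proof.* The objects are pointed sets $(X,*)$. A morphism $X\to Y$ is a pair $(f,w)$ consisting of a pointed map $f\colon X\to Y$ and a sign function $w\colon X\to\{\pm1\}$ with $w(*)=1$. Composition is

$$(f,w);(g,v)=\big(g\circ f,\ w\cdot(v\circ f)\big).$$

The tensor is the cartesian product, with signs multiplied. The structural isomorphisms, copy and discard are those of pointed sets, with constant sign $1$. This is a copy-discard category because multiplication of signs is associative and commutative.

A morphism $(\langle f_1,f_2\rangle,w)\colon X\to Y\otimes E$ has first marginal $(f_1,w)$. It satisfies (C) with $c=\big((y,x)\mapsto f_2(x),\,1\big)$. Since $c;\varepsilon=\varepsilon$, this conditional is quasi-total. So the category is a partial Markov category.

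The condition $w(*)=1$ makes $1_I$ the only scalar. On $X=\{*,x\}$, let $u\colon X\to I$ be the effect with sign $-1$ at $x$. Then $u=\varepsilon_X\triangleleft u$ and $\varepsilon_X=u\triangleleft u$. Thus $u\sqsubseteq\varepsilon_X\sqsubseteq u$, although $u\neq\varepsilon_X$. ∎
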